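\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Free automorphisms in arbitrary characteristic]{Free automorphisms of positive entropy on smooth projective surfaces in arbitrary characteristic}
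\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso proved that a compact K\"ahler surface with a fixed point free automorphism of positive entropy is birational to a K3 surface, and that Picard number $2$ occurs. We determine what holds for projective surfaces over an arbitrary algebraically closed field. There is exactly one exception: a three-parameter family of supersingular Enriques surfaces in characteristic $2$. We give its equations and show that the positive entropies of its free automorphisms take exactly five values.
\end{abstract}

\maketitle

\section{Introduction}

Our ground field $k$ is algebraically closed, of any characteristic $p \ge 0$.

Let $S$ be a smooth projective surface and $g \in \Aut(S)$. The \emph{first dynamical degree} $d_1(g)$ is the spectral radius of $g^*$ on $\Num(S)$. As over $\mathbf C$, we say that $g$ has \emph{positive entropy} if $d_1(g) > 1$. We call $g$ \emph{free} if it has no fixed point.

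Answering a question of Kawaguchi, Oguiso \cite{Og} proved that a compact K\"ahler surface with a free automorphism of positive entropy is birational to a projective K3 surface of Picard number $\ge 2$, and that Picard number $2$ occurs. Festi, Garbagnati, van Geemen and van Luijk \cite{FGGL} identified his examples with Cayley's automorphisms of determinantal quartics. Hashimoto, Keum and Lee \cite{HKL} showed that there are no other examples of Picard number $2$. These results concern complex surfaces, and they leave open the following:

\begin{question}
Which smooth projective surfaces over $k$ have a free automorphism of positive entropy?
\end{question}

The answer is not the same in all characteristics.

\begin{theorem}\label{main}
(1) A smooth projective surface with a free automorphism of positive entropy is birational either to a K3 surface of Picard number $\ge 2$ or, if $p=2$, to a supersingular Enriques surface.

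(2) Over every $k$, some K3 surface of Picard number $2$ has such an automorphism. If $p=2$, so does some supersingular Enriques surface.
\end{theorem}

The new case can be described completely. Let $p=2$ and fix a primitive cube root of unity $\zeta\in k$. For $a,b,c \in k$ with $c \ne 0$, let $Z_{a,b,c} \subset (\PP^1)^3$ be the surface of tridegree $(2,2,2)$ defined by
\begin{equation}\label{family}
\begin{split}
F = x^2y^2z^2 &+ a(y^2z^2+\zeta z^2x^2+\zeta^2x^2y^2)\\
&+ (x+y)(y+z)(z+x) + b(x+\zeta y+\zeta^2 z)^2 + c .
\end{split}
\end{equation}
The derivation $\partial_x+\partial_y+\partial_z$ kills $F$ and defines an action of the group scheme $\alpha_2$. Put $X_{a,b,c} := Z_{a,b,c}/\alpha_2$.

\begin{theorem}\label{enriques}
Each $X_{a,b,c}$ is a supersingular Enriques surface. For an Enriques surface $X$ over $k$, the following are equivalent:

(i) $X$ has a free automorphism;

(ii) $X$ has a free automorphism of positive entropy;

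(iii) $p=2$ and $X \simeq X_{a,b,c}$ for some $a,b,c$.
\end{theorem}

\begin{theorem}\label{five}
The first dynamical degrees of free automorphisms of positive entropy of Enriques surfaces are exactly the largest real roots of the following five polynomials:
$$\begin{array}{ll}
t^6-2t^5+2t^4-3t^3+2t^2-2t+1 & (\lambda_1 = 1.635\ldots),\\
t^6-2t^5+t^3-2t+1 & (\lambda_2 = 1.831\ldots),\\
t^4-2t^3+t^2-2t+1 & (\lambda_3 = 1.883\ldots),\\
t^2-3t+1 & (\lambda_4 = 2.618\ldots),\\
t^2-5t+1 & (\lambda_5 = 4.791\ldots).
\end{array}$$
\end{theorem}

For instance, the map
$$(x,y,z) \mapsto \Big(\zeta y,\ \zeta z,\ \zeta x + \frac{\zeta (y+z)^2}{y^2z^2+y+z}\Big)$$
induces a free automorphism of $X_{0,0,1}$. Its dynamical degree $\lambda_4$ is the square of the golden number.

Section 2 proves Theorem \ref{main} (1) by the method of \cite{Og} and Cantat \cite{Ca}. The new point is that the coherent Lefschetz number of an automorphism of a supersingular Enriques surface has the form $1+\eps+\eps^2$, and this can vanish. The Enriques examples are constructed in Section 3. After a study of lattices in Section 4, we prove Theorem \ref{enriques} in Section 5 and Theorem \ref{five} in Section 6. The K3 examples are given in Section 7.

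Several ideas come from earlier work. Singularities of canonical covers in characteristic $2$ were classified by Ekedahl, Hyland and Shepherd-Barron \cite{EHS} and by Matsumoto \cite{Ma}, and the local analysis in Proposition \ref{necessary} is close to theirs. Lemma \ref{crystal} is the argument of Ogus \cite{Os} and Nygaard \cite{Ny}, written out for $p=2$. Lemma \ref{congruence} slightly refines, in a special case, a theorem of Brandhorst, Martin and Schnieders \cite{BMS}. The use of gluing and of obstructing roots in Section 6 follows McMullen \cite{Mc}.

\section{Smooth projective surfaces with a free automorphism of positive entropy}

This section contains the proof of Theorem \ref{main} (1). We use the Lefschetz formulas in the following form (\cite{SGA}, Expos\'e III).

\begin{proposition}\label{lefschetz}
(1) The intersection number of the graph of $g$ with the diagonal is $\sum_i (-1)^i \tr g^*|H^i(S,\Q_\ell)$, where $\ell\neq p$. In particular, if $g$ has only finitely many fixed points, then $g$ is free if and only if this number is $0$.

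(2) If $g$ is free, then $\sum_i (-1)^i \tr g^*|H^i(S,\OO_S) = 0$ in $k$.
\end{proposition}

If $\lambda=d_1(g)>1$, there are nef isotropic real classes $e_\pm\ne0$ with $g^*e_\pm = \lambda^{\pm1}e_\pm$. They span a plane $\Pi$ whose orthogonal complement is negative definite. Thus every non-zero invariant class has negative square.

For the standard facts on Enriques surfaces we refer to \cite{BM}, \cite{CD} and \cite{CDL}. An Enriques surface $X$ has $H^1(\OO_X)=H^2(\OO_X)=0$, unless $p=2$ and $\Pic^\tau_X$ is $\mu_2$ or $\alpha_2$. In these two cases $K_X\sim0$ and $h^1(\OO_X)=h^2(\OO_X)=1$. The Frobenius map on $H^1(\OO_X)$ is bijective in the first case. It is zero in the second case, where $X$ is called \emph{supersingular}. In both cases, let $\eps(g)\in k^\times$ be the scalar by which $g^*$ acts on $H^1(\OO_X)$.

\begin{lemma}\label{character}
If $H^1(\OO_X)\neq0$, then $g^*$ acts on $H^2(\OO_X)$ by $\eps(g)^2$. If an Enriques surface has a free automorphism $g$, then it is supersingular and $\eps(g)=\zeta^{\pm1}$.
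\end{lemma}

\begin{proof}
Let $0\ne h\in H^1(\OO_X)$. The obstruction to extending the line bundle $1+th$ from $k[t]/(t^2)$ to $k[t]/(t^3)$ is $h\cup h$. Since $\Pic^\tau_X$ has length $2$, there is no extension. So $h\cup h\neq0$, which gives the first assertion.

Let $g$ be free. By Proposition \ref{lefschetz} (2), we have $H^1(\OO_X)\ne0$ and $1+\eps(g)+\eps(g)^2=0$. If Frobenius were bijective on $H^1(\OO_X)$, we would have $\eps(g)^2=\eps(g)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $g\in\Aut(S)$ be free of positive entropy. We go through the classification of surfaces \cite{BM}. By Proposition \ref{lefschetz} (2), $S$ is not rational. It is not birational to an irrational ruled, hyperelliptic or quasi-hyperelliptic surface, since the class of an Albanese fibre would be invariant.

Hence $g$ descends to the unique minimal model, with the same dynamical degree. It remains free, because an automorphism of a tree of smooth rational curves has a fixed point. So assume that $S$ is minimal. The class $K_S$ is nef and invariant, hence numerically trivial.

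If $S$ is abelian, write $g(x)=Ax+b$ with $A$ a group automorphism. As $g$ is free, $A-1$ is not an isogeny. So $A$ is the identity or fixes an elliptic curve, and both are impossible. Thus $S$ is a K3 surface or an Enriques surface. Its Picard number is at least $\dim\Pi=2$, and Lemma \ref{character} finishes the proof.
\end{proof}

\section{Enriques surfaces with a free automorphism}

From here to the end of Section 6, $p=2$ and $X$ is a supersingular Enriques surface. We put $L:=\Num(X)=\Pic(X)$. A smooth rational curve on $X$ is called a \emph{nodal curve}.

The canonical cover $\pi:\tilde X\to X$ is the non-trivial $\alpha_2$-torsor. Locally it is given by $z_i^2=f_i$, where the cocycle $z_i-z_j$ generates $H^1(\OO_X)$. The action of $\alpha_2$ is given by the derivation $D=\partial/\partial z_i$, and
\begin{equation}\label{torsor}
0\to\OO_X\to\pi_*\OO_{\tilde X}\xrightarrow{D}\OO_X\to0
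\end{equation}
is exact. The dualizing sheaf of $\tilde X$ is trivial. The forms $df_i$ glue to a generator $\xi$ of the one-dimensional space $H^0(\Omega_X^1)$ (\cite{CDL}, Chapter 1).

Every $g\in\Aut(X)$ lifts uniquely to $\tilde X$, with $D\circ g^*=\eps(g)\,g^*\circ D$ and $g^*\xi=\eps(g)^2\xi$. By (\ref{torsor}) and Lemma \ref{character},
\begin{equation}\label{cube}
g^* \text{ acts on } H^2(\OO_{\tilde X}) \text{ by } \eps(g)^3 .
\end{equation}
We say that $X$ is \emph{of type $3D_4$} if the singular locus of $\tilde X$ consists of three rational double points of type $D_4$.

\begin{proposition}\label{necessary}
If $X$ has a free automorphism $g$, then $X$ is of type $3D_4$ and $g$ permutes the three singular points of $\tilde X$ cyclically.
\end{proposition}

\begin{proof}
The singular points of $\tilde X$ lie over the zeros of $\xi$. We first show that these are isolated.

At the generic point of a curve, take a uniformizer $t$ and a $2$-basis $s,t$. Writing $f_i=h_0^2+h_1^2t+h_2^2s+h_3^2st$, we see that $\xi$ vanishes to the order $2\min_{j\ge1}{\rm ord}(h_j)$. So the divisorial zeros of $\xi$ form a divisor $2A$. If $n$ is the length of the remaining zeros, then
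$$12=c_2(X)=n-4A^2 .$$
A divisor $0<A'\le A$ has negative square, since otherwise $h^0(\Omega^1_X)\ge h^0(2A')\ge2$. Hence, if $A\ne0$, then $A$ is connected and its support is a tree of smooth rational curves. This tree contains a fixed point of $g$. Therefore $A=0$ and $n=12$.

Let $\omega_X$ be a non-zero regular $2$-form, and let $\delta$ be the vector field corresponding to $\xi$ under $\omega_X$. It spans $H^0(T_X)$. With $\eps=\eps(g)=\zeta^{\pm1}$, we have $g^*\omega_X=\eps^{-2}\omega_X$ and hence $g^*\delta=\eps^4\delta=\eps\delta$. The vector field $\delta^2$ is a multiple of $\delta$ on which $g^*$ acts by $\eps^2\neq\eps$. So $\delta^2=0$.

At a zero of $\xi$, choose local coordinates $x,y$. Write $\xi=df$, $\omega_X=u\,dx\wedge dy$ and $J=(f_x,f_y)\subset k[[x,y]]$. Then $\delta=u^{-1}(f_y\partial_x+f_x\partial_y)$, and $\delta^2=0$ means $uf_{xy}=f_yu_x+f_xu_y$. So $f_{xy}\in J$. Since $f_{xx}=f_{yy}=0$, the ideal $J$ is stable under $\partial_x$ and $\partial_y$. It is therefore generated by elements of $k[[x^2,y^2]]$, and its colength is divisible by $4$.

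The colengths add up to $12$, and $g$ fixes no zero of $\xi$. So there are three zeros, permuted cyclically, each with $J=(x^2,y^2)$. Modulo squares, $f$ then begins with a cubic form with distinct roots, and $z^2=f$ is of type $D_4$.
\end{proof}

Now we construct the examples. The polynomial (\ref{family}) is invariant under
$$\theta(x,y,z):=(\zeta y,\zeta z,\zeta x).$$
As a polynomial in $x$, it has the form $A x^2+(y+z)^2x+C$, where $A$ and $C$ are killed by $\partial_y+\partial_z$. Hence the birational involution
$$s(x,y,z):=\big(x+(y+z)^2/A,\ y,\ z\big)$$
commutes with $\partial_x+\partial_y+\partial_z$. On $y=z$ we have
$$F=x^2(T^2+aT+b)+(aT^2+bT+c),\qquad T=y^2 .$$
So the lines on $Z_{a,b,c}$ parallel to the $x$-axis correspond to the common roots of $T^2+aT+b$ and $T^3+c$. Let $m$ be their number. We have $m=0,1,2$ for $(a,b,c)=(0,0,1)$, $(0,1,1)$, $(1,1,1)$ respectively.

\begin{proposition}\label{examples}
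The surface $X_{a,b,c}$ is a supersingular Enriques surface of type $3D_4$ with canonical cover $Z_{a,b,c}$. The map $g=\theta\circ s$ induces a free automorphism of it, and $d_1(g)=\lambda_4,\lambda_3,\lambda_1$ for $m=0,1,2$ respectively.
\end{proposition}

\begin{proof}
We drop the indices $a,b,c$. The action of $\alpha_2$ is free away from $(\infty,\infty,\infty)$, and this point is not on $Z$. So $\pi:Z\to X$ is a torsor, and $X$ is smooth below the smooth points of $Z$.

The form $F$ is the sum of $(x+y)(y+z)(z+x)$ and a square. It keeps this shape under the diagonal action of ${\rm SL}_2$, and its partial derivatives are $(y+z)^2$, $(z+x)^2$, $(x+y)^2$. Thus the singular points of $Z$ are the three points $(t,t,t)$ with $t^6=c$. In particular $Z$ is normal and irreducible.

In the invariant functions $u=x+y$, $v=y+z$, $w=z^2$, the surface $X$ has an equation $uv(u+v)+Q(u^2,v^2,w)=0$ with $Q(0,0,w)=w^3+c$. So $X$ is also smooth below $(t,t,t)$, with local coordinates $u,v$. Modulo squares and terms of order $\geq4$, we have $z^2=t^{-4}uv(u+v)$ there. Hence the singularities of $Z$ are of type $D_4$.

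Since $\pi^*K_X\sim K_Z\sim0$ and $\chi(\OO_X)=\chi(\OO_Z)/2=1$, the surface $X$ is an Enriques surface. It is supersingular, as it has a non-trivial $\alpha_2$-torsor. The maps $\theta$ and $s$ descend to $X$. They are biregular on $X$ by minimality, and hence on the normal surface $Z$.

Suppose that $g$ fixes $P=(x,y,z)\in Z$, and write $s(P)=(x',y,z)$. Then $y=\zeta z$ and $x=\zeta^2z=x'$. If $y\ne z$, the fibre of $Z$ over $(y,z)$ consists of two distinct points exchanged by $s$. So $y=z$, and $P$ is $(0,0,0)$ or $(\infty,\infty,\infty)$. Neither point lies on $Z$. As $\pi$ is bijective, $g$ is free on $X$.

It remains to compute $d_1(g)$. The bundles $\OO(1)$ of the three factors descend to nef classes $e_1,e_2,e_3\in L$, with $e_i^2=0$ and $e_i\cdot e_j=1$ for $i\ne j$. The $m$ lines and their images under $\theta$ and $\theta^2$ map birationally to $3m$ nodal curves of $X$. Such a curve has degree $1$ on $e_i$ if its line is parallel to the $i$-th axis, and degree $0$ otherwise. Two of the curves are disjoint if their lines pass through different singular points. Otherwise they have intersection number $1$, being locally two of $u=0$, $v=0$, $u+v=0$.

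Let $C_1,\ldots,C_m$ be the curves in the $x$-direction. The map $s^*$ fixes $e_2$, $e_3$ and the $C_j$. It is $-1$ on their orthogonal complement, because $s$ is the covering involution of the projection to $(y,z)$. Hence
$$s^*h=-h+2(h\cdot e_3)e_2+2(h\cdot e_2)e_3-\sum_j(h\cdot C_j)C_j .$$
This formula lifts $g^*$ to the free module on the three $e_i$ and the $3m$ curves. For $m=0,1,2$, the characteristic polynomial of the lift is respectively
\begin{gather*}
(t+1)(t^2-3t+1),\qquad (t^2-1)(t^4-2t^3+t^2-2t+1),\\
(t^3+1)(t^6-2t^5+2t^4-3t^3+2t^2-2t+1).
\end{gather*}
The first factor does not kill $e_1\in L$, since $g^*$ preserves the nef cone and $(g^*)^2e_1=e_3$. So the second factor, which is irreducible, divides the characteristic polynomial of $g^*|L$.
\end{proof}

This proves the second half of Theorem \ref{main} (2), and (iii)$\Rightarrow$(ii) in Theorem \ref{enriques}.

\section{Lattices arising from the canonical cover}

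In this section $X$ is of type $3D_4$. We describe its nef cone and the action of its automorphisms modulo $2$. Root lattices are taken negative definite.

We have $L\simeq U\oplus E_8$. Put $V:=L/2L$, with quadratic form $q(\bar v)=v^2/2 \bmod 2$. Let ${\rm O}^+(L)$ be the group of isometries preserving the positive cone. It is generated by reflections in roots and it maps onto ${\rm O}(V)$. The kernel of this map is generated by the involutions $\sigma_U={\rm id}_U\oplus(-{\rm id}_{U^\perp})$, where $U$ runs over the unimodular hyperbolic planes in $L$ (\cite{Al}, Section 2).

The minimal resolution $Y$ of $\tilde X$ is a K3 surface. Let $\varpi:Y\to X$ be the induced map, $N:=\NS(Y)$, and $R\simeq D_4^{\oplus3}$ the lattice spanned by the exceptional curves. Then $\varpi^*L\oplus R$ has rank $22$, hence finite index in $N$. Its discriminant group is $V\oplus W$, where
$$W:=R^*/R=W_1\oplus W_2\oplus W_3,\qquad W_i\simeq\F_2^2 .$$
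The \emph{weight} of $w\in W$ is the number of its non-zero components. The shortest vectors in the class $w$ have square equal to minus the weight. The weight modulo $2$ is a quadratic form $q$ on $W$.

\begin{lemma}\label{glue}
The sublattices $\varpi^*L$ and $R$ are primitive in $N$. If $C\subset X$ is a nodal curve, its strict transform in $Y$ has class $\frac12\varpi^*C+\rho$, where $\rho\in R^*$ and $\rho^2=-1$.
\end{lemma}

\begin{proof}
The torsor $\pi$ is trivial over $C\simeq\PP^1$. So $\varpi^*C\in 2C'+R$, where $C'\simeq C$. As $C'^2=C^2=-2$, the last assertion follows.

A proper even overlattice of $R$ contains a class of weight $2$, hence a root outside $R$. But a root of $N$ orthogonal to $\varpi^*L$ is, up to sign, a sum of exceptional curves. So $R$ is primitive.

Suppose that $\varpi^*v\in2N$ and $\bar v\ne0$. Then $q(\bar v)=0$, so we may take $v$ primitive and isotropic. For a nodal curve $C$, the number $v\cdot C=\varpi^*v\cdot C'$ is even. Hence reflections in nodal curves fix $\bar v$, and we may take $v$ nef. Then $h^0(X,v)=1$, and $h^0(Y,\varpi^*v)\le2$ by (\ref{torsor}). On the other hand, $\varpi^*v$ is twice a nef isotropic class, so $h^0(Y,\varpi^*v)\ge3$. This is a contradiction.
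\end{proof}

Thus $N/(\varpi^*L\oplus R)$ is the graph of an isometry between a subspace $V'\subset V$ and a subspace of $W$. \emph{We regard $V'$ as a subspace of both $V$ and $W$.} Put
$$\Delta:=\{r\in L \mid r^2=-2,\ \bar r\in V',\ \bar r \text{ has weight } 1\}.$$
All nodal curves lie in $\Delta$. Conversely, each $r\in\Delta$ is the push-forward of a root $\frac12\varpi^*r+\rho$ of $N$, so $r$ or $-r$ is effective. Hence the nef cone of $X$ is a chamber of the group $\Rf(X)$ generated by the reflections in $\Delta$. This group preserves $V'$ and the weights of its elements. Every vector of weight $1$ in $V'$ is the class of a root in $\Delta$.

Let $\sigma\in{\rm O}(W)$ satisfy $(\sigma-1)W\subset V'$. For $v\in V$, choose $w\in W$ which has the same products with $V'$ as $v$, and put
$$\sigma^V(v):=v+(\sigma-1)w .$$
This does not depend on $w$. The map $\sigma\mapsto\sigma^V$ is a homomorphism, and $\sigma^V=\sigma$ on $V'$. It takes the transvection of $W$ in a vector of $V'$ with $q=1$ to the transvection of $V$ in the same vector.

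\begin{lemma}\label{crystal}
Let $g\in\Aut(X)$ satisfy $\eps(g)^3=1$, and let $\sigma$ be its action on $W$. Then $(\sigma-1)W\subset V'$, and $g^*$ acts on $V$ as $\sigma^V$.
\end{lemma}

\begin{proof}
The group $N^*/N$ is the orthogonal complement of the graph in $V\oplus W$, modulo the graph. So the assertion says that $g$ acts trivially on $N^*/N$.

Let $\mathbf W$ be the Witt ring of $k$, and let $H=H^2_{\rm cris}(Y/\mathbf W)$, with Frobenius $\Phi$. In every characteristic, $H$ is unimodular, $N/pN\to H/pH$ is injective, and $H/\{x\in H\mid\Phi x\in pH\}\simeq H^2(\OO_Y)$. See \cite{De1} and \cite{BO}, Theorem 8.26.

Put $A=(N^*/N)\otimes k$ and $K=H/(N\otimes\mathbf W)\subset A$. The operator $\Phi/2$ induces $\phi={\rm id}\otimes{\rm Frob}$ on $A$. By the three facts above, $K=K^\perp$, the space $K$ contains no non-zero $\phi$-stable subspace, and $K/(K\cap\phi^{-1}K)\simeq H^2(\OO_Y)$. By (\ref{cube}), $g$ acts trivially on this line.

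Let $n=\dim K>0$ and $K_i=K\cap\phi^{-1}K\cap\cdots\cap\phi^{-i}K$. The $K_i$ decrease strictly until they vanish, and $K_i/K_{i+1}$ embeds in $\phi^{-i}K/\phi^{-i}K_1$. So $K_{n-1}$ is a line, spanned by a $g$-invariant vector $e$. The vectors $e,\phi e,\ldots,\phi^{n-1}e$ lie in $K$. They are independent, since otherwise their span would be $\phi$-stable. Thus $g$ is trivial on $K$, hence on $\sum_i\phi^iK$. This sum is $A$, because its orthogonal complement is $\bigcap_i\phi^iK=0$.
\end{proof}

\begin{lemma}\label{cases}
Let $\sigma\in{\rm O}(W)$ permute $W_1,W_2,W_3$ cyclically, with $(\sigma-1)W\subset V'$. Then $\sigma\tau$ has order $3$ for some product $\tau$ of transvections in vectors of weight $1$ of $V'$. According as $\sigma^3|W_1$ has order $1$, $2$ or $3$, the following holds.

{\rm (I)} $V=V_\zeta\oplus V_1$ orthogonally, where $V_\zeta=(\sigma-1)W$ has dimension $4$, is killed by $\sigma^2+\sigma+1$, and has no vector of weight $1$. On $V_1$, the map $\sigma^V$ is the identity.

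{\rm (II)} $V=V_\zeta\oplus V_1$ orthogonally, where $V_\zeta\subset V'$ is isomorphic to $\F_2[t]/(t^2+t+1)^2$. On $V_1$, the map $\sigma^V$ is the transvection in a vector $v_0\in V'$ with $q(v_0)=1$. For $0\ne v\in(\sigma^2+\sigma+1)V_\zeta$, the vector $v_0+v$ has weight $1$.

{\rm (III)} $V'=W$, and $\sigma^V$ is the identity on $W^\perp\subset V$. Up to isomorphism, $(W,\sigma)$ is the only non-degenerate quadratic space with an isometry of characteristic polynomial $t^6+t^3+1$. A vector $v\in W$ has weight $1$ if and only if $q(v)=1$ and $v\cdot\sigma v=v\cdot\sigma^2v=0$.
\end{lemma}

\begin{proof}
Let $\tau$ be $\sigma^{-3}$ on $W_1$ and the identity on $W_2\oplus W_3$. Then $\sigma\tau$ has order $3$. In case (I) we have $\tau=1$, and the assertions are immediate.

In case (II), $W\simeq\F_2[t]/(t^3+1)^2$. Let $w_i\in W_i$ be the non-zero vector fixed by $\sigma^3$, and put $v_0=w_1+w_2+w_3$. Then $(\sigma-1)W=v_0^\perp$ contains $w_1$, and $\tau$ is the transvection in $w_1$. Take for $V_\zeta$ the $(t^2+t+1)$-primary part of $W$. On the other primary part, $\sigma$ is the transvection in $v_0$. The non-zero vectors of $(\sigma^2+\sigma+1)V_\zeta$ are the $w_i+w_j$. This gives (II).

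In case (III), $\sigma$ has characteristic polynomial $t^6+t^3+1$. So $V'=W$, and $\tau$ is a product of two transvections of $W_1$. Any space as in (III) can be identified with $\F_{64}$, where the isometry is multiplication by a primitive ninth root of unity and $q(v)=\Tr_{\F_8/\F_2}(v^9)$. The values $q(v)$, $v\cdot\sigma v$, $v\cdot\sigma^2v$ determine $v^9\in\F_8$, hence the orbit of $v$. The nine vectors of weight $1$ form one orbit, with values $1,0,0$.
\end{proof}

By \cite{BMS}, for every Enriques surface the kernel of ${\rm O}^+(L)\to{\rm O}(V)$ lies in the group generated by automorphisms and by reflections in nodal curves. We need to control $\eps$ as well, so we include a proof in our situation.

\begin{lemma}\label{congruence}
Every element of the kernel of ${\rm O}^+(L)\to{\rm O}(V)$ has the form $w\circ h^*$, with $w\in\Rf(X)$, $h\in\Aut(X)$ and $\eps(h)=1$.
\end{lemma}

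\begin{proof}
The elements of this form make up a group, so it suffices to treat $\sigma_U$. Let $e_1,e_2$ be isotropic generators of $U$ with $e_1\cdot e_2=1$. After conjugating by $\Rf(X)$, we may assume that $e_1$ is nef and that $e_2$ is non-negative on the curves orthogonal to $e_1$. Put $E_i=\varpi^*e_i$. By Lemma \ref{glue}, $E_1$ is the fibre class of a genus one fibration $Y\to\PP^1$ without multiple fibres.

We have $E_2\cdot B\ge2p_a(B)$ for every subcurve $B$ of a fibre. By duality and \cite{CFHR}, Lemma 2.4, this implies that $\OO(E_2)$ is globally generated with $h^1=0$ on each fibre. So it defines a morphism $\psi:Y\to\Sigma$ of degree $2$ onto a $\PP^1$-bundle over $\PP^1$, with $\psi^*\Pic(\Sigma)=\langle E_1,E_2\rangle$.

Let $\iota$ be the covering involution if $\psi$ is separable, and the identity otherwise. The derivation $D$ preserves $k(\Sigma)$, since $E_1$ and $E_2$ come from $X$. A derivation extends uniquely to a separable extension, so $\iota$ commutes with $D$. Thus $\iota$ descends to an automorphism of $X$ with $\eps(\iota)=1$.

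The map $\psi$ contracts the exceptional curves and the strict transforms of the nodal curves orthogonal to $U$. Let $R_U\subset L$ be the span of these nodal curves. Each strict transform meets exactly one exceptional curve, an end of a $D_4$, by Lemma \ref{glue}. So the contracted curves form three Dynkin diagrams, of type $D_4$, $D_5$ or $E_6$. They contribute orthogonal summands $0$, $A_1$ or $A_2$ to $R_U$. Modulo $2$ these summands embed in different $W_i$, whence
\begin{equation}\label{inject}
R_U/2R_U\to V' \text{ is injective.}
\end{equation}

For $x\in N$, the class $x+\iota^*x-\psi^*\psi_*x$ is an integral combination of contracted curves. Hence $\iota^*=-1$ on $(U\oplus R_U)^\perp\subset L$. Also $\iota$ preserves each of the three diagrams, because a singular point of a finite double cover of $\Sigma$ is alone in its fibre.

For a diagram $D_5$, it follows that $\iota$ preserves the nodal curve. For a diagram $E_6$, the projection $N\to E_6^*/E_6$ is onto, as $\det N$ is prime to $3$. So $\iota^*=-1$ on $E_6^*/E_6$, and $\iota$ exchanges the two nodal curves. In both cases $-\iota^*$ acts on the summand as a reflection. Therefore
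\begin{equation}\label{weyl}
\sigma_U\circ\iota^* \text{ lies in the Weyl group of } R_U ,
\end{equation}
which proves the lemma.
\end{proof}

\begin{corollary}\label{realize}
Let $g$ and $\sigma$ be as in Lemma \ref{crystal}, and let $\tau$ be a product of transvections in vectors of weight $1$ of $V'$. Suppose that $f\in{\rm O}^+(L)$ reduces to $(\sigma\tau)^V$ and preserves a chamber of $\Rf(X)$. Then a conjugate of $f$ under $\Rf(X)$ is induced by an automorphism $h$ with $\eps(h)=\eps(g)$.
\end{corollary}

\begin{proof}
By Lemmas \ref{crystal} and \ref{congruence}, all conjugates of $f$ under $\Rf(X)$ have the form $w\circ h^*$ with $w\in\Rf(X)$ and $\eps(h)=\eps(g)$. One of them preserves the nef cone, and for this one $w=1$.
\end{proof}

\section{Equations of Enriques surfaces with a free automorphism}

Here we prove the remaining implication (i)$\Rightarrow$(iii) of Theorem \ref{enriques}. Let $X$ have a free automorphism $g$. By Lemma \ref{character} and Proposition \ref{necessary}, the results of Section 4 apply to $X$ and $g$.

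\begin{lemma}\label{triple}
There are nef isotropic classes $e_1,e_2,e_3\in L$, with $e_i\cdot e_j=1$ for $i\ne j$, and an automorphism $\theta$ with $\eps(\theta)=\zeta$ and $\theta^*e_i=e_{i+1}$ (indices modulo $3$). They can be chosen so that $h=e_1+e_2+e_3$ is ample, $\bar h\notin V'$ and $\bar e_1\notin V'$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the action of $g$ on $W$, and take $\sigma_0=\sigma\tau$ of order $3$ as in Lemma \ref{cases}. It is of type (I), and we write $V=V_\zeta\oplus V_1$ accordingly.

The lattice $L$ is generated by isotropic vectors $e_1,\ldots,e_{10}$ with $e_i\cdot e_j=1$ for $i\ne j$, together with $\frac13\sum e_i$. Let $f\in{\rm O}^+(L)$ be the permutation $(123)(456)$. All non-degenerate hermitian planes over $\F_4$ are isomorphic. So, by Witt's theorem, the reduction of $f$ is conjugate to $\sigma_0^V$ in ${\rm O}(V)$. Changing the $e_i$, we may assume that it equals $\sigma_0^V$.

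Then $\bar h\in V_1$ and $q(\bar h)=1$. The group ${\rm O}(V_1)$ is transitive on the $28$ such vectors, while $\dim(V'\cap V_1)\le2$. So we may also assume $\bar h\notin V'$. As $\bar e_2+\bar e_3\in V_\zeta$, this gives $\bar e_1\notin V'$.

A vector orthogonal to the fixed lattice of $f$ has its class in $V_\zeta$, so it is not in $\Delta$. Hence $f$ fixes points arbitrarily near $h$ that lie on no wall. It therefore preserves a chamber whose closure contains $h$. Conjugating everything by $\Rf(X)$ and using Corollary \ref{realize}, we may assume that $h$ is nef and that $f=\theta^*$ with $\eps(\theta)=\zeta^{\pm1}$. If the exponent is $-1$, invert $\theta$ and exchange $e_2$ and $e_3$.

Let $C$ be a nodal curve. Suppose that $C\cdot e_i<0$ for some $i\le3$. Then $C\cdot e_j>0$ for some $j\le3$. The projection of $C$ to $\langle e_i,e_j\rangle$ has square $2(C\cdot e_i)(C\cdot e_j)\le-2$, and the orthogonal complement of this plane is negative definite. So $C=e_i-e_j$ and $\bar C\in V_\zeta$, which is impossible. Thus $e_1,e_2,e_3$ are nef.

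Suppose next that $C\cdot h=0$. The component of $\bar C$ in $V_\zeta$ is then orthogonal to $\bar e_1+\bar e_2$ and $\bar e_2+\bar e_3$. So it lies in the anisotropic plane $\langle\bar e_4+\bar e_5,\bar e_5+\bar e_6\rangle$. But this component is $f\bar C+f^2\bar C$, which has weight $2$ and so is non-zero and isotropic. Hence $h$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{enriques}]
Each $\pi^*e_i$ defines a base point free pencil on $\tilde X$. The operator $D$ acts nilpotently on its two-dimensional space of sections, with one-dimensional kernel $H^0(X,e_i)$. So the three pencils have affine coordinates $x,y,z$ with $Dx=Dy=Dz=1$, unique up to additive constants. They define an $\alpha_2$-equivariant morphism $\tilde X\to(\PP^1)^3$. It is finite, since $h$ is ample.

We claim that it is birational onto its image $Z$. Otherwise $z\in k(x,y)$. For $U=\langle e_1,e_2\rangle$, the automorphism $\iota$ in the proof of Lemma \ref{congruence} then fixes $e_3$, hence also $r=e_1+e_2-e_3\in U^\perp$. By (\ref{weyl}) we get $2r\in R_U$, and (\ref{inject}) gives $r\in R_U$. Thus $\bar h=\bar r\in V'$, a contradiction.

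So $Z$ is defined by a form $F$ of tridegree $(2,2,2)$. The dualizing sheaves of $Z$ and $\tilde X$ are both trivial. Hence the conductor is trivial and $\tilde X\simeq Z$.

The polynomial $(\partial_x+\partial_y+\partial_z)F$ is a scalar multiple of $F$, so it is zero by nilpotency. As $\alpha_2$ acts freely on $Z$, the point $(\infty,\infty,\infty)$ is not on $Z$. So we may take the coefficient of $x^2y^2z^2$ to be $1$.

Up to additive constants, $\theta^*$ sends $x,y,z$ to $\zeta y,\zeta z,\zeta x$. So $\theta^3$ is a translation and $\theta^6=1$. Replacing $\theta$ by $\theta^4$ and adjusting $y$ and $z$, we get $\theta(x,y,z)=(\zeta y,\zeta z,\zeta x)$. Since $x^2y^2z^2$ is $\theta$-invariant, so is $F$.

On polynomials of degree $\le2$ in each variable, the kernel of $\partial_x+\partial_y+\partial_z$ has dimension $14$. A basis consists of the eight square monomials and
$$x^2(y+z),\quad y^2(z+x),\quad z^2(x+y),\quad xy+yz+zx,\quad x+y,\quad y+z .$$
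Taking $\theta$-invariants and writing $l=x+\zeta y+\zeta^2z$, we obtain
\begin{multline*}
F=x^2y^2z^2+a(y^2z^2+\zeta z^2x^2+\zeta^2x^2y^2)\\
+d(x+y)(y+z)(z+x)+bl^2+el+c .
\end{multline*}

If $d=0$, the coefficient of $x^2$ is a square. The fibre $x=\infty$ is then twice a Weil divisor on $\tilde X$, so $\bar e_1\in V'$, contrary to Lemma \ref{triple}. Hence $d\ne0$.

Translation by $(t,\zeta^2t,\zeta t)$ commutes with $\theta$ and adds $dt^2$ to $e$, so we can make $e=0$. Multiplying $x,y,z$ by a common scalar, we can make $d=1$. Finally, the singular points of $Z$ are the $(t,t,t)$ with $t^6=c$. There are three of them, so $c\ne0$. Thus $X\simeq X_{a,b,c}$.
\end{proof}

\section{Dynamical degrees of free automorphisms of Enriques surfaces}

We turn to Theorem \ref{five}. Let $X$ be of type $3D_4$. For $f\in{\rm O}^+(L)$ of spectral radius $\lambda>1$, let $r_\Pi$ denote the projection of $r\in L$ to the plane $\Pi$ spanned by the eigenvectors $e_\pm$ of $f$, which we take on the boundary of the positive cone. The sign of $r_\Pi^2$ is that of $(r\cdot e_+)(r\cdot e_-)$.

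\begin{lemma}\label{walls}
(1) If $f$ is induced by an automorphism, then $r_\Pi^2\ge0$ for all $r\in\Delta$.

(2) Suppose that $f$ reduces to $(\sigma\tau)^V$ as in Corollary \ref{realize}, that $\tr f=-2$, and that $r_\Pi^2>0$ for all $r\in\Delta$. Then a conjugate of $f$ is induced by a free automorphism.
\end{lemma}

\begin{proof}
In (1), the classes $e_\pm$ are nef, and $r$ or $-r$ is effective.

In (2), the open cone spanned by $e_\pm$ lies inside one chamber, so Corollary \ref{realize} gives an automorphism. An invariant irreducible curve would be a nodal curve $r$ with $r_\Pi=0$. So the fixed points are finite in number. The Lefschetz number is $2+\tr f=0$, hence there are none.
\end{proof}

In the next three lemmas, $f=g^*|L$ for a free automorphism $g$ of positive entropy. Then $\tr f=-2$. By Lemma \ref{crystal}, the reduction of $f$ is of type (I), (II) or (III). Since ${\rm O}^+(L)$ is generated by reflections, $\det f$ is given by the Dickson invariant, that is, by the parity of the rank of $f-1$ on $V$. Thus $\det f=-1$ exactly in type (II).

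Put $u=t+2+t^{-1}$. The characteristic polynomial of $f$ is $t^5P(u)$ in types (I) and (III), and $(t^2-1)t^4P(u)$ in type (II). The monic integral polynomial $P$ has one root $u_1=\lambda+2+\lambda^{-1}>4$. Its other roots are real and non-negative.

\begin{lemma}\label{list}
Up to a power of $u$, the polynomial $P$ is one of the following:

{\rm (I)} $u^2-8u+15$, \ $u^2-8u+7$;

{\rm (II)} $u^2-6u+e$ with $e\in\{1,3,5,7\}$;

{\rm (III)} $u^3-8u^2+19u-13$, \ $u^3-8u^2+17u-5$, \ $u^3-8u^2+15u-5$.
\end{lemma}

\begin{proof}
By Hensel's lemma, the decomposition of $V$ in Lemma \ref{cases} lifts to $L\otimes\Z_2$. On a summand where $f\equiv1 \bmod 2$, the operator $f+2+f^{-1}=f^{-1}(f+1)^2$ is divisible by $4$.

In types (I) and (III), write
$$P=u^5-8u^4+c_2u^3-c_3u^2+c_4u-c_5 .$$
The four small roots have sum $8-u_1<4$. By the inequality of means, $c_2\le21$ and $0\le c_5<4$. Likewise $0\le c_4<10$ if $c_5=0$, and $0\le c_3<16$ if $c_4=c_5=0$.

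Moreover, $-P(4)$ is a positive square. Indeed, it is the order of $L/(1-f)L$, and $(1-f)^{-1}v\cdot w \bmod\Z$ is a non-degenerate pairing on this group. The pairing is alternating, because $(1-f)^{-1}v\cdot v=v^2/2$.

\emph{Type} (I). Over $\overline{\Z}_2$, three roots of $P$ are divisible by $4$ and two are congruent to $1$ modulo $2$. So $64\mid c_5$, $16\mid c_4$ and $4\mid c_3$, whence $c_4=c_5=0$. Also $4\mid P(1)$, so $c_2\equiv3 \bmod 4$. Since $16-c_2+c_3/4$ is a positive square, $(c_2,c_3)$ is one of $(15,0)$, $(7,0)$, $(15,12)$, $(3,12)$. The last two violate Newton's inequality $c_2^2\ge24c_3$ for the real-rooted cubic $P/u^2$.

\emph{Type} (III). Here $P\equiv u^2(u^3+u+1) \bmod 2$, and two roots are divisible by $4$. So $c_2$ and $c_3$ are odd, $c_5=0$ and $c_4\in\{0,4,8\}$. Also $64-4c_2+c_3-c_4/4$ is a positive square. This gives $c_3\equiv5 \bmod 8$ if $c_4=0$, $c_3\equiv1 \bmod 4$ if $c_4=4$, and $c_3\equiv7 \bmod 8$ if $c_4=8$.

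If $c_4\ne0$, Newton's inequalities $c_2^2\ge18c_3$ and $3c_3^2\ge8c_2c_4$ leave only $(c_2,c_3,c_4)=(19,17,4)$ and $(21,23,8)$. The quartic $P/u$ then has discriminant $-3223$ or $-2687$, so it has non-real roots. If $c_4=0$, the inequality $c_2^2\ge24c_3$ leaves $(c_2,c_3)=(19,13)$, $(17,5)$, $(15,5)$, $(11,5)$. The last cubic has discriminant $-575$.

\emph{Type} (II). Write $P=u^4-6u^3+c_2u^2-c_3u+c_4$. Then $P\equiv u^2(u+1)^2 \bmod 2$, and the small roots have sum $<2$. The inequality of means gives $c_4=0$ and then $c_3\in\{0,2\}$.

If $c_3=2$, then $P$ has a simple root $u_0\in\Z_2$ of valuation $1$. On the corresponding primitive rank $2$ sublattice of $L\otimes\Z_2$, the operator $f+1$ has determinant $u_0$, so it is non-zero modulo $2$. Hence $(f+1)v$ reduces to $v_0$ for some $v$ in this sublattice. But $((f+1)v)^2=u_0v^2$ is divisible by $4$, contrary to $q(v_0)=1$.

So $c_3=0$. The number $e=c_2$ is odd and positive, and $e<8$ because $u_1>4$.
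\end{proof}

\begin{lemma}\label{notII}
In type {\rm (II)}, $e\ne1,3$.
\end{lemma}

\begin{proof}
Suppose that $e\in\{1,3\}$. Put $G(t)=t^2(u^2-6u+e)$ and $M=\ker G(f)$. Then $M^\perp=\ker(f^2-1)$ has rank $6$, and $\ker(f-1)=\Z\rho$ has rank $1$.

The group $M^*/M\simeq(M^\perp)^*/M^\perp$ is killed by $f^2-1$. So its order divides the square-free number $|G(1)G(-1)|=(8-e)e$. The form $(f-f^{-1})v\cdot w$ on $M$ is alternating, so $G(1)G(-1)\det M$ is a square. Hence the order is exactly $(8-e)e$, and $f$ acts as $1$ on the part of order $8-e$ and as $-1$ on the part of order $e$.

It follows that the odd part of $-\rho^2$ is $8-e$. Since $(f+1)M^\perp\subset\Z\rho$, we have $\bar\rho=v_0$. Thus $\rho^2=-2(8-e)$ and $\rho/(8-e)\in(M^\perp)^*$.

If $e=1$, then $M^\perp$ is an even definite lattice of rank $6$ and determinant $7$, so $M^\perp\simeq A_6$. But $A_6^*$ has no vector of square $-2/7$.

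Let $e=3$. Then $G=t^4-2t^3-3t^2-2t+1$ and $\lambda+\lambda^{-1}=1+\sqrt6$. The field $K=\Q(\lambda)$ has ring of integers $\Z[\lambda]$ and discriminant $-24^2\cdot15$. Its Minkowski bound is less than $12$. The primes of norm less than $12$ are $(2+\sqrt6)$, $(\lambda+1)$, $(\lambda-1)$, and the two conjugate primes $(5,\lambda\pm2)$. The last two are principal, as $\lambda-2$ has norm $-15$. So $K$ has class number $1$.

Let $v\mapsto v'$ be the involution $\lambda\mapsto\lambda^{-1}$. We may identify $M$ with $\Z[\lambda]$, with
$$v\cdot v=\Tr_{\Q(\sqrt6)/\Q}\big(b\,vv'/\sqrt6\big).$$
Here $b$ is a unit of $\Z[\sqrt6]$, because $M=(f^2-1)M^*$. The fundamental unit $\kappa=5+2\sqrt6$ is totally positive and $M$ has signature $(1,3)$. So we may take $b\in\{1,\kappa\}$. The $5$-part of $M^*/M$ is generated by
$$v=\frac{(2+\sqrt6)(\lambda+1)}{\kappa(\lambda-1)},\qquad\text{for which}\quad vv'=-\frac25(2\sqrt6-3).$$
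We get $v\cdot v=-8/5$ if $b=1$, and $v\cdot v=-16/5$ if $b=\kappa$. Some multiple of $v$ is glued to $\rho/5$, which has square $-2/5$. This forces $b=1$ and $r:=v\pm\rho/5\in L$ for a suitable sign. Then $r^2=-2$.

Up to a $2$-adic unit, $v$ is $\lambda^2+\lambda+1=\lambda(2+\sqrt6)$. So $r\in\Delta$ by Lemma \ref{cases} (II). But $r_\Pi^2=vv'/\sqrt6<0$, contrary to Lemma \ref{walls} (1).
\end{proof}

For $\lambda$ of degree $6$ we use the following notation. Let $y=\lambda+\lambda^{-1}$ have minimal polynomial $T$, with roots $y_1>y_2>y_3$. Put $K=\Q(\lambda)$ and $K_0=\Q(y)$. A $\lambda$-invariant form on $K$ is given by some $b\in K_0$, through
\begin{equation}\label{traceform}
v\cdot v=2\Tr_{K_0/\Q}\frac{\beta_v}{T'(y)},\qquad \beta_v:=b\,{\rm N}_{K/K_0}(v).
\end{equation}
The trace of $\beta/T'(y)$ is the coefficient of $y^2$ in $\beta$, written as a polynomial of degree $\le2$. We have $v\cdot\lambda^jv=\Tr\big((\lambda^j+\lambda^{-j})\beta_v/T'(y)\big)$. The components of $v$ in the three invariant real planes have squares $2\beta_v(y_i)/T'(y_i)$, and the first plane is $\Pi$.

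\begin{lemma}\label{notIII}
The polynomial $u^3-8u^2+15u-5$ does not occur.
\end{lemma}

\begin{proof}
Here $T=y^3-2y^2-5y+1$, with roots $3.388\ldots$, $0.187\ldots$, $-1.575\ldots$. Its discriminant $785$ is square-free, so $\OO_{K_0}=\Z[y]$. We have $y^2-4=(y-3)(y+1)^2$, so $K=K_0(\sqrt{y-3})$. The only finite prime that ramifies in $K/K_0$ is $(y-3)$, of norm $5$. The primes $(2)$ and $(y+1)$ are inert. The order $\Z[\lambda]$ is maximal away from $(y+1)$, which has norm $3$.

Let $M$ be the orthogonal complement of $\ker(f+1)$. Its discriminant group is killed by $f+1$, so its order divides $5$. Since $M^\perp$ is even and definite of rank $4$, we get $M^\perp\simeq A_4$ and $M=(f+1)M^*$.

The completion of $M$ at $(y+1)$ is a unimodular $\Z_3$-lattice in an anisotropic plane. It therefore consists of all vectors of integral square, and is stable under $\OO_K$. So $M$ is a fractional ideal of $K$, with a form (\ref{traceform}). The equality $M=(f+1)M^*$ says that $b\,{\rm N}_{K/K_0}(M)=(1)$. Hence, for $v\in M$, the ideal $(\beta_v)$ is the norm of the integral ideal $vM^{-1}$.

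Take $h\in\Pi$ in the positive cone with $h^2=1$. There is an isotropic vector $v\in L$ with $0<v\cdot h\le1$ (\cite{CD}, Corollary 2.7.1; this reflects the fact that $E_8$ has covering radius $1$). Then $v_\Pi^2\le1$. So the component of $v$ in $A_4^*$ has square $0$ or $-4/5$.

Let $v_1=v_\Pi$, $v_2$, $v_3$ be the components of $v$ in the three planes. Then
$$0<v\cdot fv=\frac12\sum_i(y_i+2)v_i^2\le\frac{y_1+2}2<3 .$$
If $\sum v_i^2=4/5$, this integer would be at least $\frac25(y_1+2)>2$, which is impossible. So $v\in M$, and $\beta_v=my+n$ with $m=v\cdot fv\in\{1,2\}$ and $n\in\Z$.

Since $v_2^2<0$ and $v_3^2<0$, the element $\beta_v$ is one of
$$y,\quad y+1,\quad 2y,\quad 2y+1,\quad 2y+2,\quad 2y+3 .$$
The elements $y+1$, $2y$, $2y+2$ have odd valuation at an inert prime. The element $2y+3$ gives $v_\Pi^2>1$. So $\beta_v=y$ or $\beta_v=2y+1$.

The element $y$ is a unit, and $2y+1$ generates a prime of norm $23$. The algebraic integers
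$$\gamma_1=\frac{5+y-y^2+\sqrt{y-3}}2,\qquad \gamma_2=\frac{y^{-1}+y\sqrt{y-3}}2$$
have relative norms $(2y+1)/y$ and $(1+2y-y^2)/y$. If $\beta_v=2y+1$, then $vM^{-1}$ is generated by $\gamma_1$ or by its conjugate, and we divide $v$ by this generator. So in both cases $M$ contains a vector $v$ with $\beta_v=y$.

Put $r=\gamma_2v$, so that $\beta_r=1+2y-y^2$. Then $r^2=-2$, $r\cdot fr=0$ and $r\cdot f^2r=-2$. Hence $r\in\Delta$ by Lemma \ref{cases} (III). But $\beta_r(y_1)<0$, so $r_\Pi^2<0$, contrary to Lemma \ref{walls} (1).
\end{proof}

\begin{lemma}\label{exist}
The surface $X_{1,1,1}$ has free automorphisms of dynamical degrees $\lambda_2$ and $\lambda_5$.
\end{lemma}

\begin{proof}
By the proof of Proposition \ref{examples}, this surface has two nodal curves with intersection number $1$. Their classes span one of the $W_i$. The automorphism $\theta$ has $\eps(\theta)=\zeta$, and it acts on $W$ by an element $\sigma_0$ of type (I). So $V'=W$. We apply Lemma \ref{walls} (2) with $g=\theta$.

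\emph{The number $\lambda_5$.} Let $M=\Z[\lambda_5]$, with $v\cdot v=-2{\rm N}(v)$. Its discriminant group is $\Z/3\oplus\Z/7$, with generators of squares $2/3$ and $-2/7$. On them, $\lambda_5$ acts as $1$ and $-1$. So $M\oplus A_2\oplus A_6$ glues to an even unimodular lattice of signature $(1,9)$. Multiplication by $\lambda_5$, a rotation of order $3$ of $A_2$, and $-1$ on $A_6$ extend to an isometry $f$, of trace $5-1-6=-2$.

By Witt's theorem and the surjectivity of ${\rm O}^+(L)\to{\rm O}(V)$, we can identify this lattice with $L$ in such a way that $f$ reduces to $\sigma_0^V$. We can also arrange that the fixed plane of $\sigma_0$ in $W$ is the reduction of a root sublattice $A_2\subset A_6$.

Let $r\in\Delta$. Its component in $A_6^*$ is congruent to a root modulo $2$, so it has square $\le-10/7$. The component of $\bar r$ in $V_\zeta=M/2M\oplus A_2/2A_2$ has weight $2$, so it is non-zero and isotropic. As $M/2M$ is anisotropic, the component of $r$ in $A_2^*$ is non-zero, of square $\le-2/3$. Hence
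$$r_\Pi^2\ge-2+\frac{10}7+\frac23>0 .$$

\emph{The number $\lambda_2$.} Here $T=y^3-2y^2-3y+5$, with roots $2.377\ldots$, $1.273\ldots$, $-1.651\ldots$. We have $T(1)=1$, $T(2)=-1$ and $T(-2)=-5$. Give $M=\Z[\lambda_2]$ the form (\ref{traceform}), with the unit $b=y-1$. Then $M$ is even of signature $(1,5)$, and $\lambda_2$ acts as $-1$ on $M^*/M\simeq\Z/5$.

A discriminant form of order $5$ is determined by the signature modulo $8$. So $M\oplus A_4$ glues to an even unimodular lattice of signature $(1,9)$. The isometry $(\lambda_2,-1)$ extends to an isometry $f$ of trace $-2$. By Lemma \ref{cases} (III) and Witt's theorem, we identify this lattice with $L$ in such a way that $f$ reduces to $(\sigma_0\tau)^V$, where $\tau\in{\rm O}(W_1)$ has order $3$.

Suppose that $r\in\Delta$ and $r_\Pi^2\le0$. The component of $r$ in $A_4^*$ lies in $2A_4^*$ and has square $\ge-2>-16/5$. So it vanishes, and $r\in M$. Thus $\beta_r=-(y^2+b_1y+b_0)$ with $b_0,b_1\in\Z$. The numbers $-\beta_r(y_i)/T'(y_i)$ are positive, with sum $1$.

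The integers $r\cdot fr=-(2+b_1)$ and $r\cdot f^2r=-(5+2b_1+b_0)$ are even. So $b_1$ is even and $b_0$ is odd. The integer $2+b_1$ is a convex combination of the $y_i$, so $b_1=-2$ or $b_1=0$. The polynomial $y^2+b_1y+b_0$ is positive at $y_1,y_3$ and negative at $y_2$. This forces $b_0=0$ if $b_1=-2$, and $b_0=-2$ if $b_1=0$. Both values are even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
By Lemmas \ref{list}, \ref{notII} and \ref{notIII}, the dynamical degree is $\lambda_4$ or $\lambda_5$ in type (I), $\lambda_4$ or $\lambda_3$ in type (II), and $\lambda_1$ or $\lambda_2$ in type (III). All five numbers occur, by Proposition \ref{examples} and Lemma \ref{exist}.
\end{proof}

\section{K3 surfaces with a free automorphism in every characteristic}

Let $p$ be arbitrary again. The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
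Over every $k$ there is a K3 surface with a free automorphism of positive entropy and with N\'eron--Severi lattice
$$N_0=\begin{pmatrix}4&2\\2&-4\end{pmatrix}.$$
\end{proposition}

\begin{proof}
The lattice $N_0$ has no roots and no proper even overlattice. By \cite{Og}, Theorem 4.1, every complex K3 surface with $\NS\simeq N_0$ has a free automorphism whose eigenvalues on $N_0$ are $9\pm4\sqrt5$. The same then holds over every algebraically closed field of characteristic $0$.

In \cite{FGGL} there is a determinantal quartic over $\Q$ with $\NS\simeq N_0$ whose reduction modulo $2$ is smooth of geometric Picard number $2$. This settles $p=0$. It also gives a surface over $\overline{\F}_2$ with $\NS\simeq N_0$, together with a lift to characteristic $0$.

We construct such a surface for odd $p$. A smooth intersection of four divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$ is a K3 surface, on which the two hyperplane classes span $N_0$. Its Hasse invariant is the coefficient of $(\prod x_iy_i)^{p-1}$ in the $(p-1)$-th power of the product of the four equations. This coefficient is non-zero for the equations $x_iy_i$. So a general such surface is ordinary.

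Fix three general equations, over a finite field, and let the fourth vary. The vanishing cohomology is the orthogonal complement of $N_0$ in $H^2(\Q_\ell(1))$, of dimension $20$. By Deligne (\cite{De2}, Th\'eor\`eme 4.4.1), the geometric monodromy group, which acts absolutely irreducibly on it, is finite or Zariski dense in the orthogonal group. In the finite case, a power of each Frobenius element would be a scalar, hence $\pm1$. This is impossible for an ordinary surface.

So the monodromy is dense. A non-empty Zariski open subset of ${\rm SO}_{20}$ consists of elements none of whose eigenvalues is a root of unity of degree $\le20$ over $\Q$. By Chebotarev's theorem, some Frobenius element lies in this subset. Its characteristic polynomial is rational, so none of its eigenvalues is a root of unity. The corresponding surface has $\NS\simeq N_0$ over $\overline{\F}_p$. Lift its equations to characteristic $0$.

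For each $p>0$ we now have a smooth projective family over a discrete valuation ring of mixed characteristic, both of whose geometric fibres have $\NS\simeq N_0$. After a finite extension, the generic fibre has Oguiso's automorphism $g$. On both fibres the ample cone is the positive cone, so $g^*$ takes a relatively ample class to a relatively ample class. An isomorphism between the generic fibres of smooth polarized families with non-ruled special fibres extends to the families (\cite{MM}, Theorem 2). So $g$ specializes to an automorphism in characteristic $p$.

The specialization has the same action on $N_0$. So it has positive entropy and no invariant curve. It also has the same Lefschetz number $0$, so it is free by Proposition \ref{lefschetz} (1). Base change to $k$ finishes the proof.
\end{proof}

\begin{remark}
A pair consisting of an Enriques surface and a free automorphism never lifts to characteristic $0$. Indeed, the fixed locus is proper over the base, so the lifted automorphism would be free. This contradicts Lemma \ref{character}.
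\end{remark}

\begin{remark}
A free automorphism of $X_{a,b,c}$ induces a free automorphism, of the same dynamical degree, on the minimal resolution of $Z_{a,b,c}$. So $\lambda_1,\ldots,\lambda_5$ also occur on K3 surfaces of Picard number $22$ in characteristic $2$. We have not determined the complete list of dynamical degrees of free automorphisms of K3 surfaces.
\end{remark}

\end{document}
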